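# The Borel–Ritt problem in ultraholomorphic classes: exact conditions on every sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiménez-Garrido, Sanz and Schindl proved that the Borel map of the ultraholomorphic class of a weight function $\omega$ is onto on sectors of opening less than $\pi(\gamma(\omega)-1)$. We replace this theorem, and its later two-weight versions, by a necessary and sufficient condition valid for every opening. We also determine when there is a continuous linear right inverse. For an arbitrary weight sequence $M$ we prove that the Borel map is onto exactly for openings less than $\pi\gamma(M)$. This settles the open limiting case and removes all auxiliary growth conditions. The results follow from a two-sided estimate for the cost of interpolating a single monomial.

## 1. Introduction

### 1.1. The spaces

For $\gamma>0$ let $S_\gamma=\{|\arg z|<\gamma\pi/2\}$, a sector on the Riemann surface of the logarithm. We treat two kinds of classes of holomorphic functions on $S_\gamma$ at once. Each comes with an exponent $\alpha$.

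**(D) Bounded derivatives.** This is the setting of [1]. Put
$$\alpha=\gamma+1,\qquad |f|_n=\sup_{S_\gamma}|f^{(n)}|,\qquad \mathcal Bf=\big(\lim_{z\to0}f^{(n)}(z)\big)_{n\ge0}.$$

**(U) Uniform asymptotics.** For $f$ with asymptotic expansion $\sum a_kz^k$ at $0$, put
$$\alpha=\gamma,\qquad |f|_n=\sup_{S_\gamma}|z|^{-n}\Big|f(z)-\sum_{k<n}a_kz^k\Big|,\qquad \mathcal Bf=(a_n)_{n\ge0}.$$

A *weight sequence* is a positive sequence $N$ with $N_0=1$ whose quotients $\nu_n=N_n/N_{n-1}$ are nondecreasing and tend to $\infty$. Let $X_N$ be the Banach space of functions with norm $\|f\|_N=\sup_n|f|_n/N_n$. For any positive sequence $M$, let $\Lambda_M$ be the Banach space of sequences with norm $\sup_n|\lambda_n|/M_n$. The Borel map $\mathcal B:X_N\to\Lambda_N$ has norm at most $1$.

The Roumieu class $X_{\{N\}}$ is the union over $h>0$ of the spaces of the sequences $(h^nN_n)_n$. The Beurling class $X_{(N)}$ is their intersection. The spaces $\Lambda_{\{M\}}$ and $\Lambda_{(M)}$ are defined in the same way. Unions carry the inductive topology and intersections the projective one.

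A *weight* is a nondecreasing function $w:(0,\infty)\to[0,\infty)$ that is convex in $\log t$, vanishes near $0$, and satisfies $\log t=o(w(t))$ at infinity. It is *normalized* if it vanishes on $(0,1]$. The normalized weights form the class $\mathcal W_0$ of [1]. For any function $w\ge0$ write
$$\langle w\rangle_n=\sup_{t>0}t^ne^{-w(t)}.$$
For a normalized weight $\omega$ and $l>0$, the sequence $\langle\omega/l\rangle$ is the sequence $W^l$ of [1]. Put $X_{\omega,l}=X_{\langle\omega/l\rangle}$ and $\Lambda_{\omega,l}=\Lambda_{\langle\omega/l\rangle}$. The unions over $l$ are $X_{\{\omega\}}$, $\Lambda_{\{\omega\}}$, and the intersections are $X_{(\omega)}$, $\Lambda_{(\omega)}$. In setting (D) the function spaces are the classes $\mathcal A_{\{\omega\}}(S_\gamma)$ and $\mathcal A_{(\omega)}(S_\gamma)$ of [1].

The growth indices are, with $\sup\emptyset=0$,
$$\gamma(\omega)=\sup\Big\{r>0:\ \limsup_{t\to\infty}\frac{\omega(Q^rt)}{\omega(t)}<Q\text{ for some }Q>1\Big\},$$
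$$\gamma(N)=\sup\Big\{r>0:\ \inf_{k\ge p\ge1}\frac{\nu_k}{\nu_p}\Big(\frac pk\Big)^r>0\Big\}.$$

### 1.2. Previous results

*Weight functions.* The main theorem of [1] (Theorem 6.8; see also [2]) concerns setting (D). If $\gamma<\gamma(\omega)-1$, it gives extension operators $\Lambda_{\omega,l}\to X_{\omega,dl}$, with $d$ depending on $l$. The Beurling Borel map is then onto as well [1, Theorem 7.2].

Versions with two weights were proved by the same authors [3] in the Roumieu case, and by Nenning, Rainer and Schindl [4] in the Beurling case. They require the opening to be strictly below a mixed growth index. All of these results give sufficient conditions only.

*Weight sequences.* The literature starts from a weight sequence $M$ and takes $N=M$ in (U) and $N_n=n!M_n$ in (D). In both settings the inequality $\alpha<\gamma(N)$ then reads $\gamma<\gamma(M)$.

- After Schmets and Valdivia [6], Thilliez [5] proved surjectivity for $\gamma<\gamma(M)$ when $M$ is strongly regular.
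- Building on Debrouwere [10], Jiménez-Garrido, Sanz and Schindl [8] treated derivation closed sequences, those with $M_{p+1}\le D^{p+1}M_p$. The Roumieu map is then onto for $\gamma<\gamma(M)$ and not onto for $\gamma>\gamma(M)$.
- With Miguel-Cantero they gave a constructive proof of surjectivity [9]. In later work the four authors weakened derivation closedness to a "shifted moments" condition, which still restricts the growth of $M$.
- In the Beurling case, Debrouwere [11] obtained continuous linear right inverses for strongly regular $M$ and $\gamma<\gamma(M)$.

The case $\gamma=\gamma(M)$ is recorded as open in [9] and, even for strongly regular sequences, in [11]. It was known in special cases, such as Roumieu classes of strongly regular sequences with rational index [7].

### 1.3. New results

All statements hold in both settings and for every $\gamma>0$. For a weight $w$ put
$$\kappa_w(t)=\frac1\alpha\int_1^\infty\frac{w(ty)}{y^{1+1/\alpha}}\,dy\in[0,\infty].$$

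**Theorem 1.** *For normalized weights $\omega,\sigma$ the following are equivalent.*

- (a) $\kappa_\omega(t)=O(\sigma(t))$ *as* $t\to\infty$.
- (b) *There is $d>0$ such that for every $l>0$ there is a bounded linear map $T_l:\Lambda_{\sigma,l}\to X_{\omega,dl}$ with $\mathcal BT_l=\mathrm{id}$.*
- (c) $\Lambda_{\{\sigma\}}\subset\mathcal B(X_{\{\omega\}})$.
- (d) $\Lambda_{(\sigma)}\subset\mathcal B(X_{(\omega)})$.
- (e) $\Lambda_{(\sigma)}\subset\mathcal B(X_{\{\omega\}})$.

With two weights the critical opening can be attained. Let $b>0$ and suppose that for large $t$
$$\omega(t)\asymp t^{1/\alpha}(\log t)^{-b-1},\qquad \sigma(t)\asymp t^{1/\alpha}(\log t)^{-b}.$$
Then $\kappa_\omega\asymp\sigma$, while the integral diverges for every larger $\alpha$. So extension is possible on $S_\gamma$ and on no wider sector. The strict inequalities in [3, 4] cannot reach such cases.

Following Meise and Taylor [14], call $\omega$ a *(DN)-weight* if for every $H>1$ there is $\delta\in(0,1)$ such that
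$$\omega^{-1}(HR)\,\omega^{-1}(\delta R)\le\omega^{-1}(R)^2\quad\text{for all large }R.$$

**Theorem 2.** *Let $\omega$ be a normalized weight.*

1. *Each of the maps $\mathcal B:X_{\{\omega\}}\to\Lambda_{\{\omega\}}$ and $\mathcal B:X_{(\omega)}\to\Lambda_{(\omega)}$ is onto if and only if $\alpha<\gamma(\omega)$.*
2. *The Beurling map has a continuous linear right inverse if and only if $\alpha<\gamma(\omega)$ and $\omega$ is a (DN)-weight.*
3. *The Roumieu map never has a continuous linear right inverse.*

Thus the range $\gamma<\gamma(\omega)-1$ of [1] is exact for every weight, and surjectivity fails at the endpoint. By Theorem 1(b), the dependence of $d$ on $l$, which [1] describes as seemingly unavoidable, can be removed. (Compare the two-parameter estimate in [3, Theorem 2].)

For a weight sequence $N$ put
$$\omega_N(t)=\sup_n\log\frac{t^n}{N_n}=\sum_{k\ge1}\log^+\frac t{\nu_k},\qquad \kappa_N=\kappa_{\omega_N},\qquad K=K(N)=\langle\kappa_N\rangle .$$
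We shall see that $\kappa_N$ is finite exactly when
$$\sum_k\nu_k^{-1/\alpha}<\infty. \tag{1}$$
Otherwise $K=0$. A sequence space is *solid* if, whenever it contains $\lambda$, it contains every $\mu$ with $|\mu_p|\le|\lambda_p|$ for all $p$.

**Theorem 3.** *Let $N$ be any weight sequence.*

1. *If (1) holds, the largest solid subspaces of $\mathcal B(X_{\{N\}})$ and $\mathcal B(X_{(N)})$ are $\Lambda_{\{K\}}$ and $\Lambda_{(K)}$ respectively.*
2. *For any positive sequence $M$, each of the inclusions $\Lambda_{\{M\}}\subset\mathcal B(X_{\{N\}})$ and $\Lambda_{(M)}\subset\mathcal B(X_{(N)})$ holds if and only if $M_p\le D^pK_p$ for some $D$ and all $p\ge1$.*
3. *Each of the maps $\mathcal B:X_{\{N\}}\to\Lambda_{\{N\}}$ and $\mathcal B:X_{(N)}\to\Lambda_{(N)}$ is onto if and only if $\alpha<\gamma(N)$. In that case the Beurling map has a continuous linear right inverse.*

Part 3 settles the limiting case, and assumes neither derivation closedness nor any substitute for it.

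The three theorems rest on the following estimate, whose constant does not depend on the weight sequence. Let $\delta_p$ be the $p$-th unit vector.

**Theorem 4.** *There is $C=C(\alpha)\ge1$ such that for every weight sequence $N$ and every $p\ge1$:*

1. *If (1) holds, there is $f\in X_N$ with $\mathcal Bf=\delta_p$ and $\|f\|_N\le C^p/K_p$.*
2. *If $f\in X_N$ and $\mathcal Bf=\delta_p$, then (1) holds and $\|f\|_N\ge C^{-p}/K_p$.*

The letter $C$ is reserved for this constant.

**Sources of ideas.** Our theorems are sectorial counterparts of results on the real line by Bonet, Meise and Taylor [13], Meise and Taylor [14], Petzsche [15], and Schmets and Valdivia [16]. The function $\kappa_w$ for $\alpha=1$ comes from [13, 14]. Interpolating one monomial at a time goes back to Borel and Ritt and is used in [15, 16]. Canonical products, the Poisson inequality and the Laplace transform are classical tools in the theory of quasianalyticity. The main device here is an explicit holomorphic cut-off function obtained by Hermite interpolation. It replaces the Whitney extension and moment methods used before.

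## 2. Preliminaries

We quote two descriptions of the indices. For a normalized weight $\omega$ and a weight sequence $N$,
$$\alpha<\gamma(\omega)\iff\kappa_\omega(t)=O(\omega(t)), \tag{2}$$
$$\alpha<\gamma(N)\iff\nu_p^{1/\alpha}\sum_{k\ge p}\nu_k^{-1/\alpha}=O(p). \tag{3}$$
The first is [1, Lemma 4.1] applied to $\omega(t^\alpha)$. The second is proved in [12]; see also [9, §2.2].

We also use Grothendieck's factorization theorem [19, 24.33]. Let $u:F\to E$ and $u_j:F_j\to E$ ($j\ge1$) be continuous linear maps from Fréchet spaces to a Hausdorff locally convex space. If the $u_j$ are injective and $u(F)\subset\bigcup_ju_j(F_j)$, then $u$ factors continuously through some $u_j$.

**Weights.** Let $w$ be a weight. Then $\langle w\rangle$ is a weight sequence and $\omega_{\langle w\rangle}\le w$. If $w$ is normalized, then also
$$w(t)\le\omega_{\langle w\rangle}(t)+\log t\qquad(t\ge1). \tag{4}$$
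Indeed, let $x\ge0$ be a subgradient of $w\circ\exp$ at $\log t$, and let $n=\lfloor x\rfloor$. Then
$$\langle w\rangle_n\le\sup_{r\ge1}r^xe^{-w(r)}=t^xe^{-w(t)}\le t^{n+1}e^{-w(t)}.$$

The function $\kappa_w$ is nondecreasing, and $\kappa_w\ge w$. Since $\kappa_w(t)=\alpha^{-1}t^{1/\alpha}\int_t^\infty w(r)r^{-1-1/\alpha}dr$, we have
$$\kappa_w(yt)\le y^{1/\alpha}\kappa_w(t)\qquad(y\ge1). \tag{5}$$

**Weight sequences.** Let $N$ be a weight sequence. Then $\omega_N$ is a weight, and $N_p=\langle\omega_N\rangle_p=\nu_p^pe^{-\omega_N(\nu_p)}$ for $p\ge1$. Integrating the series for $\omega_N$ term by term gives
$$\kappa_N=\omega_N+\alpha\theta,\qquad\text{where}\quad\theta(t)=\sum_{k\ge1}\min\{1,(t/\nu_k)^{1/\alpha}\}. \tag{6}$$
(For $\alpha=1$ compare [17, proof of Proposition 4.4].) So $\kappa_N$ is finite exactly when (1) holds. Taking $t=\nu_p$ in the definition of $K_p$ gives
$$K_p\ge N_p\,e^{-\alpha\theta(\nu_p)}. \tag{7}$$
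Replacing $N_n$ by $h^nN_n$ replaces $\omega_N(t)$ by $\omega_N(t/h)$, and $K_p$ by $h^pK_p$.

Assume (1). Then $\theta$ is continuous and increases strictly from $0$ to $\infty$, and $t\kappa_N'(t)=(\kappa_N(t)-\omega_N(t))/\alpha=\theta(t)$. For $p\ge1$ define $\rho_p$ by
$$\theta(\rho_p)=p.$$
The supremum defining $K_p$ is attained at $\rho_p$. Since $\theta(\nu_p)>p$ and $e^{-\kappa_N(t)}\le N_nt^{-n}$, we obtain
$$\rho_p<\nu_p,\qquad\sum_{k>p}(\rho_p/\nu_k)^{1/\alpha}\le p,\qquad \rho_p^{\,n-p}\le N_n/K_p\quad(n\ge0). \tag{8}$$
In particular $K_p\le N_p$.

**Lemma 5.** *We have $\alpha<\gamma(N)$ if and only if $N_p\le D^pK_p$ for some $D\ge1$ and all $p\ge1$.*

*Proof.* By (3), $\alpha<\gamma(N)$ means that $\theta(\nu_p)=O(p)$. By (7), this implies the inequality.

Conversely, the inequality forces $K_p>0$, and hence (1). By (8),
$$N_p\nu_p^p\le N_{2p}\le D^{2p}K_{2p}\le D^{2p}N_p\rho_{2p}^p.$$
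So $\nu_p\le D^2\rho_{2p}$, and $\theta(\nu_p)\le D^{2/\alpha}\theta(\rho_{2p})=2D^{2/\alpha}p$. ∎

## 3. The construction: Theorem 4, part 1

Fix $p\ge1$ and put
$$\rho=\rho_p,\qquad q=\lceil\alpha\rceil,\qquad m=q(p+1),\qquad b_k=(\nu_k/\rho)^{1/\alpha}.$$

### 3.1. The cut-off function

By (8), $\sum_{k>p}1/b_k\le p$. Hence
$$P(u)=(1+u)^{m+2q}\prod_{k>p}(1+u/b_k)^q$$
is entire, has nonnegative Taylor coefficients, and satisfies
$$1\le A:=P(1)\le2^{q(p+3)}e^{qp}\le(16e)^{qp}.$$
Let $P_m$ be the sum of the terms of degree less than $m$ in its Taylor series. Positivity of the coefficients gives
$$|P_m(u)|\le A\max(1,|u|)^m\quad(u\in\mathbb C),\qquad |P(u)-P_m(u)|\le A|u|^m\quad(|u|\le1).$$
For $\operatorname{Re}v\ge0$ we have $|1+v|\ge\max(1,|v|)$. So for $\operatorname{Re}u\ge0$,
$$|P(u)|\ge\max(1,|u|)^{m+2q}\prod_{k>p}\max(1,|u|/b_k)^q\ge1.$$

For $s\in S_\alpha$ the point $u=(s/\rho)^{1/\alpha}$ lies in the right half-plane. Define a holomorphic function on $S_\alpha$ by
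$$\chi(s)=1-\frac{P_m(u)}{P(u)}.$$
Since $q\ge\alpha$, the estimates above give
$$|1-\chi(s)|\le A\min(1,\rho/|s|)^2\prod_{k>p}\min(1,\nu_k/|s|), \tag{9}$$
$$|\chi(s)|\le2A\min(1,|s|/\rho)^{p+1}. \tag{10}$$
For (10), use the bound on $P-P_m$ when $|s|\le\rho$, and (9) otherwise.

### 3.2. Setting (U)

Let $f(z)=z^p\chi(1/z)$ and write $s=1/z$. For $n\le p$, (10) and (8) give
$$|z|^{-n}|f(z)|=|s|^{n-p}|\chi(s)|\le2A\rho^{n-p}\le2AN_n/K_p.$$
For $n>p$, (9) gives
$$|z|^{-n}|f(z)-z^p|=|s|^{n-p}|1-\chi(s)|\le AN_n/N_p\le AN_n/K_p.$$
Thus $\mathcal Bf=\delta_p$ and $\|f\|_N\le2A/K_p$.

### 3.3. Setting (D)

Let $z\in S_\gamma$. Since $\alpha=\gamma+1$, there are angles $\beta_\pm$ with
$$|\beta_\pm|<\alpha\pi/2,\qquad \pi/2<\pm(\beta_\pm+\arg z)<\pi.$$
Let $\Gamma$ run from $\infty$ to $0$ along $\arg s=\beta_-$, and then from $0$ to $\infty$ along $\arg s=\beta_+$. On $\Gamma$ the function $e^{sz}$ has modulus at most $1$ and decays exponentially. Put
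$$f(z)=\frac1{2\pi i}\int_\Gamma e^{sz}s^{-p-1}\chi(s)\,ds.$$
By (10) and Cauchy's theorem, the value does not depend on $\beta_\pm$. One contour serves for all points near $z$. So $f$ is holomorphic on $S_\gamma$ and may be differentiated under the integral sign.

For $n>p$ we have $\int_\Gamma e^{sz}s^{n-p-1}ds=0$, because the integrand has an entire primitive that vanishes at both ends of $\Gamma$. Therefore
$$f^{(n)}(z)=\frac1{2\pi i}\int_\Gamma e^{sz}H_n(s)\,ds,\qquad
H_n(s)=\begin{cases}s^{n-p-1}\chi(s),&n\le p,\\ s^{n-p-1}(\chi(s)-1),&n>p.\end{cases}$$

*The norm.* For $n<p$, (10) gives
$$|f|_n\le\frac{2A}\pi\int_0^\infty\frac{t^n\,dt}{\max(\rho,t)^{p+1}}\le2A\rho^{n-p}.$$
For $n>p$, (9) gives $|H_n(s)|\le A\min(1,\rho/|s|)^2N_{n-1}/N_p$. Hence
$$|f|_n\le A\rho N_{n-1}/N_p\le AN_n/N_p.$$
In particular $|f|_{p-1}\le2A/\rho$ and $|f|_{p+1}\le A\rho$. Apply Taylor's formula to $f^{(p-1)}$ along the outward ray through $z$, with a step of length $1/\rho$. This gives
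$$|f|_p\le2\rho|f|_{p-1}+\frac{|f|_{p+1}}{2\rho}\le5A.$$
By (8), $\|f\|_N\le5A/K_p$.

*The derivatives at $0$.* Let $z=x\to0^+$, with a fixed contour $\Gamma$. For $n\ne p$ the function $H_n$ is bounded on $S_\alpha$ and is $O(|s|^{-2})$ at infinity. Dominated convergence and Cauchy's theorem give
$$f^{(n)}(0)=\frac1{2\pi i}\int_\Gamma H_n(s)\,ds=0.$$
For $n=p$, substitute $\zeta=sx$. Then replace the part of $\Gamma$ inside the unit disc by the arc of the unit circle through $1$, and call the new contour $\Gamma'$. By (9), $\chi(\zeta/x)\to1$ boundedly on $\Gamma'$. Hence
$$f^{(p)}(x)=\frac1{2\pi i}\int_{\Gamma'}e^\zeta\chi(\zeta/x)\frac{d\zeta}\zeta\ \longrightarrow\ \frac1{2\pi i}\int_{\Gamma'}e^\zeta\frac{d\zeta}\zeta=1.$$
So $\mathcal Bf=\delta_p$.

In both settings, part 1 holds with any $C\ge5(16e)^q$. ∎

## 4. The obstruction: Theorem 4, part 2

**Lemma 6.** *Let $f\in X_N$ and $\mathcal Bf=(a_k)$. There is a holomorphic function $F$ on $S_\alpha$ such that*
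$$\Big|F(s)-\sum_{k<n}a_ks^{-k}\Big|\le\frac{|f|_n\,|s|^{-n}}{\cos(\alpha^{-1}\arg s)}\qquad(n\ge0,\ s\in S_\alpha). \tag{11}$$

*Proof.* In setting (U) take $F(s)=f(1/s)$. In setting (D) put
$$F(s)=s\int_0^{\infty e^{i\phi}}e^{-sz}f(z)\,dz,\qquad|\phi|<\gamma\pi/2,\quad|\phi+\arg s|<\pi/2.$$
By Cauchy's theorem these integrals define a single holomorphic function on $S_{\gamma+1}$. After $n$ integrations by parts, the difference in (11) equals $s^{1-n}\int_0^{\infty e^{i\phi}} e^{-sz}f^{(n)}(z)\,dz$. Now take $\phi=-(\gamma/\alpha)\arg s$, so that $\phi+\arg s=\alpha^{-1}\arg s$. ∎

To prove part 2, normalize so that $\|f\|_N=1$ and $\mathcal Bf=a\delta_p$, where $0<a\le N_p$. We must prove (1) and $a\le C^pK_p$.

The continuous function
$$\Pi(t)=\min_{0\le n\le p}N_nt^{p-n}=\prod_{k=1}^p\min(t,\nu_k)$$
tends to $0$ as $t\to0$, and equals $N_p$ for $t\ge\nu_p$. Choose $\tau<\nu_p$ with $\Pi(\tau)=a/2$. With $F$ as in Lemma 6, put
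$$g(u)=1-\frac{s^pF(s)}a,\qquad s=\tau u^\alpha,\quad\operatorname{Re}u>0.$$
In this section let $b_k=(\nu_k/\tau)^{1/\alpha}$, so that $b_k>1$ for $k>p$.

Using (11) for $n\le p$, we get
$$|1-g(u)|\le\frac{|u|}{\operatorname{Re}u}\,\frac{\Pi(|s|)}a.$$
In particular $|g(1)|\ge1/2$. If $|s|\ge\nu_{p+1}$, then $\Pi(|s|)=N_p$, and (11) for $n>p$ gives
$$|g(u)|\le\frac{|u|}{\operatorname{Re}u}\,\frac{\Pi(|s|)}a\prod_{k>p}\min(1,\nu_k/|s|).$$
For $|s|\le\nu_{p+1}$ the last product equals $1$. Also $\Pi(|s|)\le\frac a2\max(1,|u|)^{\alpha p}$. So in the whole right half-plane
$$|g(u)|\le\frac32\,\frac{|u|}{\operatorname{Re}u}\max(1,|u|)^{\alpha p}\prod_{k>p}\min(1,b_k/|u|)^\alpha.$$

Put $G(u)=\frac23(2u)^{-\alpha p-1}g(u)$. On $\operatorname{Re}u\ge1/2$ we have
$$|G(u)|\le\prod_{k>p}\min(1,b_k/|u|)^\alpha\le1,\qquad|G(1)|\ge2^{-\alpha p}/6.$$
Apply the Poisson inequality for this bounded holomorphic function at the point $1$:
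$$\begin{aligned}
\log6+\alpha p\log2&\ge-\frac1\pi\int_{\mathbb R}\log\Big|G\Big(\frac{1+iy}2\Big)\Big|\frac{dy}{1+y^2}\\
&\ge\frac{2\alpha}\pi\sum_{k>p}\int_{2b_k}^\infty\log\Big(\frac y{2b_k}\Big)\frac{dy}{2y^2}
=\frac\alpha{2\pi}\sum_{k>p}\frac1{b_k}.
\end{aligned}$$
This proves (1). It also shows that $\theta(\tau)\le p+\sum_{k>p}1/b_k\le cp$, where $c$ depends only on $\alpha$. Since $\tau<\nu_p$, (6) gives
$$\frac a2=\Pi(\tau)=\tau^pe^{-\omega_N(\tau)}=\tau^pe^{-\kappa_N(\tau)}e^{\alpha\theta(\tau)}\le e^{\alpha cp}K_p.$$
So part 2 holds with any $C\ge2e^{\alpha c}$. Theorem 4 is proved. ∎

## 5. From unit vectors to sequence spaces

Let $w$ be a weight with $\kappa_w$ finite. Since $\omega_{\langle w\rangle}\le w$, the sequence $\langle w\rangle$ satisfies (1), and $K(\langle w\rangle)\ge\langle\kappa_w\rangle$. Theorem 4 therefore gives functions $f_p$ with
$$\mathcal Bf_p=\delta_p,\qquad\|f_p\|_{\langle w\rangle}\le C^p/\langle\kappa_w\rangle_p. \tag{12}$$
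For $p=0$ we always take $f_0=1$. Let $Z_w$ be the Banach space of sequences with norm
$$\sup_p\,(2C)^p|\lambda_p|/\langle\kappa_w\rangle_p.$$

**Lemma 7.**

1. *If $\kappa_w$ is finite, there is a bounded linear map $T:Z_w\to X_{\langle w\rangle}$ with $\mathcal BT=\mathrm{id}$.*
2. *If $w_1\le w_2\le\cdots$ are weights and every $\kappa_{w_j}$ is finite, then $\bigcap_jZ_{w_j}\subset\mathcal B\big(\bigcap_jX_{\langle w_j\rangle}\big)$.*

*Proof.* For part 1 take $T\lambda=\sum_p\lambda_pf_p$. The series converges absolutely by (12).

For part 2 we enlarge the weights in the manner of [18, Lemma 4.4], but separately for each unit vector. Fix $p,j\ge1$ and choose $t_0$ with $t_0^pe^{-\kappa_{w_j}(t_0)}\ge\frac12\langle\kappa_{w_j}\rangle_p$. By dominated convergence there are constants $c_i\ge w_i(i)$ such that $v_i=(w_i-c_i)^+$ satisfies $\kappa_{v_i}(t_0)\le2^{-i}$.

The sum $w=w_j+\sum_{i\ge1}v_i$ is locally finite and defines a weight. It satisfies
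$$w\ge w_j,\qquad w\ge w_i-c_i\ \text{ for all }i,\qquad\kappa_w(t_0)\le\kappa_{w_j}(t_0)+1.$$
Applying (12) to $w$, we obtain
$$f_{p,j}\in\bigcap_iX_{\langle w_i\rangle},\qquad\mathcal Bf_{p,j}=\delta_p,\qquad\|f_{p,j}\|_{\langle w_j\rangle}\le2eC^p/\langle\kappa_{w_j}\rangle_p.$$

Now let $\lambda$ have norm $D_j<\infty$ in $Z_{w_j}$ for each $j$. Choose $j(p)\to\infty$ so slowly that $D_{j(p)}\le D_1+p$. Whenever $j(p)\ge i$,
$$\|\lambda_pf_{p,j(p)}\|_{\langle w_i\rangle}\le2e(D_1+p)2^{-p}.$$
So $f=\lambda_0+\sum_{p\ge1}\lambda_pf_{p,j(p)}$ converges in every $X_{\langle w_i\rangle}$, and $\mathcal Bf=\lambda$. ∎

**Lemma 8.** *Let $N^1,N^2,\dots$ be weight sequences. Let $Y$ be a Fréchet space continuously embedded in $\mathbb C^{\mathbb N}$, with $Y\subset\bigcup_j\mathcal B(X_{N^j})$. Then there are $j$ and a continuous seminorm $|\cdot|$ on $Y$ such that*
$$1\le C^pK_p(N^j)\,|\delta_p|\qquad\text{whenever }p\ge1\text{ and }\delta_p\in Y.$$

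*Proof.* By the factorization theorem, $Y$ embeds continuously in one of the Banach spaces $X_{N^j}/\ker\mathcal B$. Take its quotient norm as the seminorm, and apply part 2 of Theorem 4. ∎

## 6. Proof of Theorem 1

The implications (b)⇒(c)⇒(e) and (d)⇒(e) are trivial.

**(a) implies (b) and (d).** Choose $B>0$ with $\kappa_\omega\le B(\sigma+1)$, and put $d=B(2C)^{1/\alpha}$. By (5), $\kappa_\omega(2Ct)\le d(\sigma(t)+1)$. Hence for every $l>0$,
$$\langle\kappa_{\omega/(dl)}\rangle_p=(2C)^p\sup_tt^pe^{-\kappa_\omega(2Ct)/(dl)}\ge e^{-1/l}(2C)^p\langle\sigma/l\rangle_p.$$
So $\Lambda_{\sigma,l}$ embeds continuously in $Z_{\omega/(dl)}$. Part 1 of Lemma 7 gives (b). Part 2, with $w_j=j\omega$, gives (d).

**(e) implies (a).** Apply Lemma 8 to $Y=\Lambda_{(\sigma)}$ and $N^j=\langle\omega/j\rangle$. We obtain $j,k,D$ such that, for $N=N^j$ and $K=K(N)$,
$$\langle k\sigma\rangle_p\le DC^pK_p\qquad(p\ge1).$$
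In particular $N$ satisfies (1).

Given $t\ge\rho_1$, choose $p\ge1$ with $\rho_p\le t\le\rho_{p+1}$. On this interval $r\kappa_N'(r)=\theta(r)\le p+1$. Therefore
$$\begin{aligned}
\kappa_N(t)&\le\kappa_N(\rho_p)+(p+1)\log\frac t{\rho_p}=\log\frac{t^p}{K_p}+\log\frac t{\rho_p}\\
&\le\log D+k\sigma(Ct)+\log\frac t{\rho_1}.
\end{aligned}$$
By (4), $\kappa_\omega(t)/j\le\kappa_N(t)+\log t+\alpha$ for $t\ge1$. Since $\log t=o(\sigma(t))$, we get $\kappa_\omega(t)=O(\sigma(Ct))$. By (5), $\kappa_\omega(Ct)=O(\sigma(Ct))$, which is (a). ∎

## 7. Proof of Theorem 3

Write $N^{[h]}=(h^nN_n)_n$. For the weight $w(t)=\omega_N(t/h)$ we have $\langle w\rangle=N^{[h]}$ and $\langle\kappa_w\rangle_p=h^pK_p$.

**Part 1.** Applied to these weights, Lemma 7 gives $\Lambda_{\{K\}}\subset\mathcal B(X_{\{N\}})$ and $\Lambda_{(K)}\subset\mathcal B(X_{(N)})$. Both sequence spaces are solid.

Conversely, let $\lambda$ lie in a solid subspace of one of the two images. That image contains the Banach space $Y=\{(\epsilon_p\lambda_p)_p:\epsilon\in\ell^\infty\}$. In $Y$, the vector $\delta_p$ has norm $1/|\lambda_p|$ when $\lambda_p\ne0$. Lemma 8 gives
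$$|\lambda_p|\le D(Ch)^pK_p\qquad(p\ge1).$$
In the Roumieu case this holds for some $h$ and $D$. In the Beurling case we may take all $N^j$ equal to $N^{[h]}$, so it holds for every $h$ with some $D$. Thus $\lambda\in\Lambda_{\{K\}}$, respectively $\lambda\in\Lambda_{(K)}$.

**Part 2.** The inequality $M_p\le D^pK_p$ forces (1), and then part 1 gives both inclusions.

Conversely, either inclusion implies $\Lambda_{(M)}\subset\bigcup_j\mathcal B(X_{N^{[j]}})$. Lemma 8 gives $h^pM_p\le D(Cj)^pK_p$ for some $h,j,D>0$ and all $p\ge1$.

**Part 3.** The statement on surjectivity follows from part 2 and Lemma 5. It remains to construct the right inverse.

Choose $\alpha<\beta<\beta'$ and $c\in(0,1]$ with $\nu_k\ge c\nu_p(k/p)^{\beta'}$ for all $k\ge p\ge1$. For $p\ge1$, let $L^{(p)}$ be the weight sequence with quotients $\nu_k$ for $k\le p$ and $\nu_p(k/p)^\beta$ for $k>p$. Its function $\theta$ satisfies
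$$\theta(\nu_p)=p+\sum_{k>p}(p/k)^{\beta/\alpha}\le\frac{\beta p}{\beta-\alpha}.$$
By (7) and Theorem 4, there are $f_p$ with $\mathcal Bf_p=\delta_p$ and $\|f_p\|_{L^{(p)}}\le D^p/N_p$, where $D$ does not depend on $p$.

Fix $h\in(0,1]$. The $k$-th quotient of $L^{(p)}$, divided by $h\nu_k$, is at most
$$(ch)^{-1}\min(1,p/k)^{\beta'-\beta}.$$
This is always at most $(ch)^{-1}$, and it is at most $1$ once $k\ge p(ch)^{-1/(\beta'-\beta)}$. Hence $L^{(p)}_n\le D_h^p\,h^nN_n$ for all $n$ and $p$, with $D_h$ independent of both. Thus
$$\|f_p\|_{N^{[h]}}\le(DD_h)^p/N_p.$$
It follows that $\lambda\mapsto\sum_p\lambda_pf_p$ is a continuous linear right inverse $\Lambda_{(N)}\to X_{(N)}$. ∎

## 8. Proof of Theorem 2

Part 1 follows from Theorem 1 with $\sigma=\omega$, together with (2).

For parts 2 and 3, put $\psi(R)=\log\omega^{-1}(R)$ for $R>0$. This is well defined because $\omega$ is strictly increasing where it is positive. The function $\psi$ is nonnegative, increasing, concave and unbounded, and $\psi(R)=o(R)$. For $k,x>0$ put
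$$u_k(x)=\sup_{R>0}\big(x\psi(R)-kR\big),$$
so that $u_k(p)=\log\langle k\omega\rangle_p$. The (DN) inequality reads $\psi(HR)+\psi(\delta R)\le2\psi(R)$.

### 8.1. Necessary conditions

**Lemma 9.** *Let $a,b,k,D>0$. Suppose that for every $p\ge1$ there is $f_p$ with*
$$\mathcal Bf_p=\delta_p,\qquad|f_p|_0\le D/\langle a\omega\rangle_p,\qquad\|f_p\|_{\langle2k\omega\rangle}\le D/\langle b\omega\rangle_p.$$
*Then for all large $R$,*
$$\psi\Big(\frac{kR}{4a}\Big)+\psi\Big(\frac{kR}{4b}\Big)\le2\psi(R).$$

*Proof.* Use (11) at $s=t>0$ with $n=0$ and $n=2p$. This gives $1\le|f_p|_0t^p+|f_p|_{2p}t^{-p}$ for all $t>0$, so $1\le4|f_p|_0|f_p|_{2p}$. Since $\langle2k\omega\rangle_{2p}=\langle k\omega\rangle_p^2$, we get
$$u_a(p)+u_b(p)\le2u_k(p)+\log(4D^2).$$
For $p\le x<p+1$ we have $u_{2a}(x)\le u_a(p)+u_a(1)$, and likewise for $b$. Also $u_k(p)\le u_k(x)$. Hence, for some constant $D'$,
$$u_{2a}(x)+u_{2b}(x)\le2u_k(x)+D'\qquad(x\ge1).$$

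Take $x=k/\psi'(R)$, where $\psi'$ is the right derivative. Then $x\ge1$ for large $R$, and $u_k(x)=x\psi(R)-kR$ by concavity. Evaluate the two suprema on the left at $kR/(4a)$ and $kR/(4b)$. This gives
$$x\Big(\psi\Big(\frac{kR}{4a}\Big)+\psi\Big(\frac{kR}{4b}\Big)-2\psi(R)\Big)\le D'-kR.$$
The right side is negative for large $R$. ∎

Suppose that $T$ is a continuous linear right inverse, and put $f_p=T\delta_p$.

*Beurling case.* Part 1 gives $\alpha<\gamma(\omega)$. By continuity, the first bound in Lemma 9 holds for some $a$, and for every $k$ the second bound holds for some $b>k$. Taking $k=4aH$ shows that $\omega$ is a (DN)-weight.

*Roumieu case.* Now the first bound holds for every $a$, with a suitable $D$. By the factorization theorem, the second holds with $b=1$ and some $k\le1$. Put $\delta=k/4$ and $a=k\delta^2/4$. Then for large $R$,
$$\psi(\delta^{-2}R)+\psi(\delta R)\le2\psi(R).$$
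So the positive numbers $d_i=\psi(\delta^{-i})-\psi(\delta^{1-i})$ satisfy $d_{i+2}\le d_i-d_{i+1}$ for large $i$. Hence $\sum d_i<\infty$, which contradicts the unboundedness of $\psi$. This proves part 3.

### 8.2. Construction of the right inverse

Let $\omega$ be a (DN)-weight with $\alpha<\gamma(\omega)$. By the definition of the index there are $\alpha<\beta<\beta'$, $Q>1$ and $t_0$ such that $\omega(t_0)>0$ and
$$\omega(yt)\le Qy^{1/\beta'}\omega(t)\qquad(y\ge1,\ t\ge t_0). \tag{13}$$

For $p\ge1$ let $t_p$ maximize $t^pe^{-\omega(t)}$, and put $R_p=\omega(t_p)$. Comparing with the value at $et_p$ gives $p\le\omega(et_p)$. Hence $t_p\to\infty$, and $p=O(R_p)$ by (13).

For the finitely many $p$ with $t_p<t_0$, use part 1 to choose any $f_p\in X_{(\omega)}$ with $\mathcal Bf_p=\delta_p$. For the other $p$, apply (12) to the weight
$$w_p(t)=R_p\big((t/t_p)^{1/\beta}-1\big)^+.$$
We have $\kappa_{w_p}(t_p)=cR_p$ with $c=\alpha/(\beta-\alpha)$. So we obtain $f_p$ with $\mathcal Bf_p=\delta_p$ and
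$$\|f_p\|_{\langle w_p\rangle}\le C^pt_p^{-p}e^{cR_p}.$$

Fix $k>0$. By (13) and $\beta<\beta'$, we have $k\omega\le w_p+c_kR_p$, with $c_k$ independent of $p$. In particular $f_p\in X_{(\omega)}$. Since $p=O(R_p)$, there is $L=L(k)$ such that for large $p$,
$$2^p\|f_p\|_{\langle k\omega\rangle}\le t_p^{-p}e^{LR_p}. \tag{14}$$

We claim that there is $k'$ such that, for large $p$,
$$p\big(\psi(R)-\psi(R_p)\big)-k'R\le-LR_p\qquad\text{for all }R>0. \tag{15}$$
The choice of $t_p$ gives
$$p\big(\psi(R)-\psi(R_p)\big)\le R-R_p. \tag{16}$$
In particular $p\big(\psi(R_p)-\psi(R_p/2)\big)\ge R_p/2$.

Given $\eta\in(0,1)$, apply (DN) at $\eta R$ with $H=1/\eta$. We obtain $\eta'\in(0,\eta)$ such that for large $R$,
$$\psi(R)-\psi(\eta'R)\ge2\big(\psi(R)-\psi(\eta R)\big).$$
Start from $\eta=1/2$ and repeat this step finitely many times. We find $\delta\in(0,1)$ such that for large $p$,
$$p\big(\psi(R_p)-\psi(\delta R_p)\big)\ge LR_p.$$
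This proves (15) for $R\le\delta R_p$. For $R\ge\delta R_p$, (15) follows from (16) with $k'=1+L/\delta$. The claim is proved.

Inequality (15) says that $\langle k'\omega\rangle_p\le t_p^pe^{-LR_p}$. Together with (14), it gives
$$\|f_p\|_{\langle k\omega\rangle}\,\langle k'\omega\rangle_p\le2^{-p}\quad\text{for large }p.$$
The functions $f_p$ do not depend on $k$. Hence $\lambda\mapsto\sum_p\lambda_pf_p$ is a continuous linear map $\Lambda_{(\omega)}\to X_{(\omega)}$, and it is a right inverse of $\mathcal B$. This proves part 2. ∎
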